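\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\title{Analytic continuation and closed subcurrents of laminar currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\pd}{{\mathbb{P}^2}}
\newcommand{\om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\el}{\mathcal{L}}
\newcommand{\m}{\mathbf{M}}
\newcommand{\dt}{\partial_\tau}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\dive}{div}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{definition}
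\newtheorem{exam}[prop]{Example}

\begin{document}

\begin{abstract}
Let $T$ be a closed laminar current in an open subset of $\cc^2$, approximated by disks of size $r$ up to a mass $o(r)$. We prove that analytic continuation of disks holds for $T$ and for every closed positive current dominated by $T$. The rate $o(r)$ is optimal. This settles a conjecture of Dujardin on invariant transverse measures. We also show that local limits of smooth curves whose genus is bounded by their area satisfy the stronger estimate $O(r^2)$.
\end{abstract}

\maketitle

\section{Introduction}

Laminar currents entered holomorphic dynamics with the work of Bedford, Lyubich and Smillie \cite{bls} on polynomial automorphisms of $\cc^2$. Such a current is an integral of compatible holomorphic disks of uncontrolled size. Even when the current is closed, these disks may stop abruptly or cross after being extended, so they need not assemble into leaves.

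Dujardin \cite[Theorem 1.1]{structure} ruled out both phenomena for the diffuse \emph{strongly approximable} currents on $\pd$. These are limits of algebraic curves which, up to a proportion $O(r^2)$ of their area, consist of graphs over squares of size $r$. He proved that the restriction of such a current $T$ to any embedded lamination is uniformly laminar (analytic continuation), and that disks subordinate to $T$ do not cross. Thus $T$ is the foliation cycle of an invariant transverse measure on a weak lamination. These results are used in birational dynamics \cite{birat}, and Diller, Dujardin and Guedj \cite[\S1.6]{ddg} extended analytic continuation to woven currents on projective surfaces.

Both proofs of analytic continuation are global: they count the sheets of the approximating curves over a line. By \cite[Remark 3.14]{structure}, the count tolerates an error $O(r^{1+\e})$. Three problems are raised in \cite{structure}, and we have found no solution to them in the literature. Is analytic continuation a local consequence of a mass estimate (Remark 2.6)? Does the quadratic estimate hold for the local laminar currents of de Th\'elin \cite{dt} (same remark; see also \cite[\S1.2]{icm})? Does every closed positive current $T'\leq T$ come from an invariant transverse measure, as conjectured after Corollary 5.8? We answer all three affirmatively.

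\medskip

Let $T$ be a closed laminar current in $\om\subset\cc^2$ and let $\pi$ be a linear projection. Over each disk of radius about $r$ in the base, remove from $T$ an integral of disjoint graphs. The least horizontal mass that can be left over is the \emph{residual mass} $\delta_\pi(r)$ (Definition \ref{def_res}). No approximating curves are involved. Strongly approximable currents satisfy $\delta_\pi(r)=O(r^2)$. Our main result is the following.

\begin{thm}\label{thm_main}
Let $T$ be a closed laminar current in a bounded open set $\om\subset\cc^2$.
\begin{enumerate}
\item Assume that $\delta_\pi(r)=o(r)$ for two distinct projections. Then for every closed positive current $T'\leq T$, and every lamination $\el$ embedded in an open subset of $\om$, the restriction $T'|_\el$ is uniformly laminar.
\item Assume that $T$ is diffuse and that $\delta_\pi(r)=O(r^2)$ for three distinct projections. Then any two disks subordinate to $T$ are compatible.
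\end{enumerate}
Both rates are optimal. Item (1) fails with $O(r)$, even for $T'=T$. Item (2) fails with $O(r^2\omega(r))$, for any function $\omega$ tending to infinity as $r\to0$.
\end{thm}

The essential point is item (1). It is local, it has the sharp rate, and it requires no structure or estimate on $T'$. For $T'=T$ we prove more: a mass estimate $o(r)$ along one sequence of scales is enough (Proposition \ref{prop_cont}). Item (2) is a variant of \cite[Theorem 4.1]{structure}, which is already local. We include a short proof so that it applies under our hypothesis.

\begin{cor}\label{cor_conj}
Let $T$ be a diffuse strongly approximable laminar current on $\pd$, or a current as in item (2) of Theorem \ref{thm_main}. Let $\mu$ be the transverse measure on its weak lamination. Then the closed positive currents $T'\leq T$ are exactly the foliation cycles of the invariant transverse measures $\mu'\leq\mu$. In particular, $T$ is extremal if and only if $\mu$ is ergodic.
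\end{cor}

The passage from $\mu'$ to $T'$, and hence from extremality to ergodicity, is \cite[Theorem 5.7]{structure}. The converse is the conjecture.

Our last result gives a purely local source of such currents. Following \cite{icm}, we say that a smooth curve has \emph{size $r$} at $p$ if it contains a graph through $p$, of slope at most $1$, over the disk of radius $r$ in its tangent line at $p$.

\begin{thm}\label{thm_genus}
Let $C_n$ be smooth closed complex curves in the unit ball of $\cc^2$, such that $\area(C_n)+\genus(C_n)=O(d_n)$ and $d_n^{-1}[C_n]\to T$. For every compact subset $X$ of the ball, the points of $C_n\cap X$ at which $C_n$ does not have size $r$ have area $O(r^2d_n)$, uniformly in $n$. Moreover $\delta_\pi(r)=O(r^2)$ for almost every projection $\pi$.
\end{thm}

De Th\'elin \cite{dt} proved that such a $T$ is laminar. Hence Theorem \ref{thm_main}(1) applies to it, and so do item (2) and Corollary \ref{cor_conj} if it is diffuse.

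\medskip

For $T'=T$, our proof adapts the partition of unity argument of \cite[Theorem 5.7]{structure}. The general case is a uniqueness problem for an irregular differential equation. We decompose $T'$ into real curves by Smirnov's theorem \cite{smirnov}, and show that almost none of them can leave a leaf. For a current directed by a single lamination, the corresponding result is due to Forn\ae ss, Wang and Wold \cite{fww}, who use the log-Lipschitz regularity of the slopes. Here the disks of $T$ form no single lamination, and the inverse of their size need not be integrable. Our estimates along curves are in the spirit of Crippa and De Lellis \cite{cdl} and of Bouchut and Crippa \cite{bc}. To reach the rate $o(r)$ we must avoid the logarithmic loss. We do so by measuring the distance to a leaf against neighboring leaves, selected by the transverse measure. Theorem \ref{thm_genus} rests on Ilmanen's local Gauss--Bonnet estimate \cite{ilmanen}.

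\medskip

The plan is as follows. The residual mass is defined in \S\ref{sec_prel}. Item (1) is proved in \S\ref{sec_cont} for $T$ itself and in \S\ref{sec_dom} for dominated currents. Item (2) and the optimality statements are in \S\ref{sec_isect}. We prove Corollary \ref{cor_conj} in \S\ref{sec_meas} and Theorem \ref{thm_genus} in \S\ref{sec_genus}.

\section{Preliminaries on laminar currents}\label{sec_prel}

We write $D(a,r)$ for an open disk in $\cc$, $\dd_r=D(0,r)$, and $\m$ for the mass of a current. The notation $u\lesssim v$ means $u\leq Cv$, with $C$ independent of the scales and of the points under consideration.

An embedded \emph{lamination} is a closed subset of an open set which is locally, in suitable coordinates, the union of a compact family of disjoint holomorphic graphs, its \emph{plaques}. A current is \emph{uniformly laminar} if it is locally an integral of the plaques of a lamination against a positive measure. It is then closed. A current is \emph{laminar} if it is an increasing limit of currents that are uniformly laminar in open subsets of $\om$. It is \emph{diffuse} if it gives no mass to curves. A disk is \emph{subordinate} to $T$ if it lies in a leaf of the support of a uniformly laminar current $S\leq T$, defined in some open subset. Two disks are \emph{compatible} if their intersection is open in each of them.

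We use the following consequence of \cite[Lemma 6.4]{bls}.

\begin{lem}\label{lem_tang}
Let a smooth curve $\Delta$ meet a plaque of a lamination at an isolated point $p$. Then in a punctured neighborhood of $p$, the curve $\Delta$ is transverse to all the plaques it meets. In particular a curve that shares no open subset with a plaque is tangent to the lamination only on a set of zero area.
\end{lem}

Let $T$ be laminar. Its matrix of densities has rank one almost everywhere, since this property passes to increasing limits. So $T$ has a Borel field of tangent lines $\tau$, and every positive current $T'\leq T$ is of the form $fT$ with $0\leq f\leq1$. For a lamination $\el$, we put
$$G(\el)=\set{p\in\el:\ \tau(p)=T_p\el},\qquad T'|_\el=\one_{G(\el)}T'.$$
By Lemma \ref{lem_tang}, $T|_\el$ is the integral of those disks of $T$ which lie in leaves of $\el$, as in \cite{structure}. If $S\leq T$ is uniformly laminar and $G=G(\supp S)$, then $S$ is carried by $G$. Hence, where $S$ is defined,
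\begin{equation}\label{eq_out}
(1-\one_G)\,T\leq T-S.
\end{equation}

Fix a projection $\pi$ and linear coordinates $(z,w)$ with $z=\pi$. Projections are called distinct if their kernels are. The \emph{horizontal mass} of a positive current $R$ is the measure $\sigma_R=R\wedge\frac i2dz\wedge d\bar z$, and we write $\sigma=\sigma_T$. At $\sigma$-almost every point, $\tau$ is spanned by a vector $(1,b)$, and $(1+\abs b^2)\sigma$ is dominated by the trace measure of $T$. Put $\dt=\partial_z+b\,\partial_w$. For a test function $\xi$ we have
\begin{equation}\label{eq_closed}
\big\langle fT,\tfrac i2\,d(\xi\,d\bar z)\big\rangle=\int f\,\dt\xi\;d\sigma .
\end{equation}

An \emph{$r$-cover} is a family of disks $U_j=D(a_j,4r)$, where $(a_j)$ is a maximal $r$-separated subset of $\cc$. It has bounded multiplicity, every disk of radius $3r$ lies in some $U_j$, and there is a subordinate partition of unity with $\abs{d\theta_j}\lesssim1/r$.

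\begin{defi}\label{def_res}
A stack over a disk $U$ is a current $\int[\Gamma]\,dm(\Gamma)$ in $\om\cap\pi^{-1}(U)$, where $m$ is a finite positive measure, possibly zero, on a compact family of disjoint graphs over $U$ contained in $\om$. For $X\subset\om$ compact, the residual mass of $T$ is
$$\delta_{\pi,X}(r)=\inf\sum_j\sigma_{T-S_j}\big(X\cap\pi^{-1}(U_j)\big),$$
the infimum being over all $r$-covers $(U_j)$ and all stacks $S_j\leq T$ over $U_j$. A condition on $\delta_\pi$ means the same condition on $\delta_{\pi,X}$ for every $X$.
\end{defi}

The conditions in Theorem \ref{thm_main} are unaffected by an affine change of the coordinate $z$. They can be checked on approximating curves as follows.

\begin{lem}\label{lem_limit}
Let $C_n$ be curves in $\om$ with $d_n^{-1}[C_n]\to T$. Assume that for every compact $X\subset\om$ there are a compact $X'\subset\om$ and a constant $c$ with the following property. For small $r$ and $n\geq n(r)$, outside a set of horizontal area at most $cr^2d_n$, every $p\in C_n\cap X$ lies on a graph over $D(\pi(p),8r)$ contained in $X'$ and in the regular part of $C_n$. Then $\delta_\pi(r)=O(r^2)$.
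\end{lem}

\begin{proof}
Fix an $r$-cover. Give weight $1/d_n$ to each graph over $U_j$ contained in $X'$ and in the regular part of $C_n$. These graphs are disjoint, and there are $O(d_n/r^2)$ of them. We obtain a bounded sequence of measures on the compact space of graphs over $U_j$ in $X'$. Take a cluster value. By Hurwitz's theorem the graphs in its support are disjoint, so it defines a stack $S_j\leq T$. By lower semicontinuity of the mass of open sets, and since the cover has bounded multiplicity, $\sum_j\sigma_{T-S_j}(\operatorname{Int}(X)\cap\pi^{-1}(U_j))\lesssim r^2$.
\end{proof}

Recall from \cite[Definition 2.5]{structure} that $T=\lim d_n^{-1}[C_n]$, with $\area(C_n)=O(d_n)$, is strongly approximable if the following holds for two projections in the local case, and for generic projections on $\pd$. For every subdivision of the base into squares of size $r$, the components of $C_n$ over the squares are graphs of bounded area, except for a family of horizontal area $O(r^2d_n)$.

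\begin{prop}\label{prop_sa}
A strongly approximable current satisfies $\delta_\pi(r)=O(r^2)$ for two projections. On $\pd$, it does so for three projections in a neighborhood of every point.
\end{prop}

\begin{proof}
On $\pd$, take three generic centers of projection on a generic line, and send that line to infinity. In both cases, use four subdivisions into squares of size $64r$, shifted by half a side, so that every disk of radius $16r$ lies in one of the squares. For fixed $a>0$, only $O(d_n/a)$ of the graphs have area greater than $a$. Discarding them costs a horizontal area $O(r^2d_n/a)$. A holomorphic disk of small area $a$ has diameter $O(\sqrt a)$ on the concentric disk of half radius. So Lemma \ref{lem_limit} applies if $a$ is small enough.
\end{proof}

\section{Analytic continuation}\label{sec_cont}

Theorem \ref{thm_main}(1) is local, and at each point $\el$ is transverse to the fibers of one of the two projections, say $\pi$. After affine changes of $z$ and $w$, we may assume that $\dd_4^2\Subset\om$ and that $\el$ is a compact family of disjoint graphs
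$$\Gamma_\alpha=\set{w=\varphi_\alpha(z),\ z\in\dd_4},\qquad \alpha\in K,\qquad \varphi_\alpha(0)=\alpha,\qquad\abs{\varphi_\alpha}\leq\tfrac12 .$$
In this section and the next, $X=\overline\dd_2\times\overline\dd_2$ and $G=G(\el)$.

\begin{prop}\label{prop_cont}
Assume that one of the following holds.
\begin{itemize}
\item[(a)] $\liminf_{r\to0}\delta_{\pi,X}(r)/r=0$.
\item[(b)] For a sequence of radii $r\to0$, there is a maximal $r$-separated set $(p_j)$ in $\cc^2$ such that the balls $B(p_j,4r)$ meeting $X$ carry uniformly laminar currents $S_j\leq T$ with $\sum_j\m_{B(p_j,4r)}(T-S_j)=o(r)$.
\end{itemize}
Then $T|_\el=\int_K[\Gamma_\alpha]\,d\mu(\alpha)$ over $\dd_2$, for some finite positive measure $\mu$.
\end{prop}

The mass estimate $O(r^2)$ in cubes of \cite[Proposition 2.7]{structure}, applied to finitely many translates of a subdivision, implies (b). So that estimate alone yields analytic continuation.

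\begin{proof}
Let $K'\subset K$ be a Borel set and put $G'=G\cap\bigcup_{\alpha\in K'}\Gamma_\alpha$. Let $S\leq T$ be uniformly laminar in an open subset of $\om\cap\pi^{-1}(\dd_4)$. Almost every plaque of $S$ is tangent to $\tau$ almost everywhere. If such a plaque lies in some $\Gamma_\alpha$ with $\alpha\in K'$, then almost all of it is in $G'$. Otherwise it meets $G'$ in a set of zero area, by Lemma \ref{lem_tang} and the identity principle. So $\one_{G'}S$ is an integral of whole plaques, and it is closed.

Let $(\theta_j)$ be a partition of unity with $\abs{d\theta_j}\lesssim 1/r$, subordinate to the disks in case (a) and to the balls in case (b). Let $\xi=\xi(z)$ be a test function in $\dd_2$. Since $G'\subset\set{\abs w\leq1/2}$ and each $\one_{G'}S_j$ is closed, \eqref{eq_closed} gives
$$\int_{G'}\partial_z\xi\;d\sigma=\sum_j\int_{G'}\dt(\theta_j\xi)\;d\sigma_{T-S_j}.$$
In case (a) the integrands are $O(1/r)$. In case (b) they are $O((1+\abs b)/r)$, and $(1+\abs b)\sigma_{T-S_j}$ is bounded by a constant times the trace of $T-S_j$. In both cases the right hand side can be made arbitrarily small.

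Hence $\pi_*(\one_{G'}\sigma)$ is a constant multiple $\mu(K')$ of Lebesgue measure on $\dd_2$. This says that $\one_G\sigma=dx\,dy\,d\mu(\alpha)$ in the coordinates $(z,\alpha)$, where $z=x+iy$. Since $T$ is tangent to $\el$ on $G$, the result follows.
\end{proof}

\section{Dominated currents}\label{sec_dom}

We keep the notation of \S\ref{sec_cont}. The next statement completes the proof of Theorem \ref{thm_main}(1).

\begin{thm}\label{thm_dom}
Assume that $\delta_{\pi,X}(r)=o(r)$, and let $T'=fT\leq T$ be closed and positive. Then for $\mu$-almost every $\alpha$, the function $f$ is almost everywhere constant on $\Gamma_\alpha\cap\dd_1^2$.
\end{thm}

Here is the scheme of the proof. For each leaf and each $n$ we build a function that drops by about $n$ between the leaf and any fixed point outside it. Its derivative along $\tau$ is bounded by the inverse size of the disks of $T$. Exponentially many such functions suffice for all the leaves, which allows us to neglect exponentially small disks. The remaining $O(n)$ dyadic sizes contribute $o(1)$ each to the variation along a typical curve. So the curve cannot leave the leaf.

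We may assume that $\mu\neq0$, and we put $K_0=\supp\mu$. The letter $s$ denotes a dyadic scale $2^{-k}\leq1$.

\subsection*{Distortion estimates}
We recall three classical inequalities. If $g$ is holomorphic in $D(z,s)$ and $0<\abs g\leq M$, then by the Schwarz lemma
\begin{equation}\label{eq_harnack}
\abs{\frac{g'(z)}{g(z)}}\leq\frac2s\log\frac M{\abs{g(z)}}.
\end{equation}
If $q$ is holomorphic and omits $0$ and $1$ in $D(z,s)$, then by Landau's theorem
\begin{equation}\label{eq_landau}
\abs{\frac{q'(z)}{q(z)}}\lesssim\frac{1+\big|\log\abs{q(z)}\big|}{s}.
\end{equation}
If $q$ is holomorphic and omits $0$ and $1$ in $\dd_4$, then by Schottky's theorem
\begin{equation}\label{eq_schottky}
\log(2+\abs{q(z_1)})\lesssim\log(2+\abs{q(z_2)})\qquad\text{for }z_1,z_2\in\dd_3 .
\end{equation}

By S{\l}odkowski's theorem \cite{sl}, the family $(\varphi_\alpha)$ extends to a continuous family of disjoint graphs over $\dd_4$, indexed by all $\alpha=\varphi_\alpha(0)\in\cc$. For $\beta\in K$ and an integer $t\geq0$, put
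$$\psi_{\beta,t}=\varphi_{\beta+2^{-t}}-\varphi_\beta .$$

\begin{lem}\label{lem_dist}
There are constants $A,c>0$ such that the following hold.
\begin{itemize}
\item[(i)] If $\abs{\alpha-\beta}\leq2^{-t}$, then $\abs{\varphi_\alpha-\varphi_\beta}\leq A\abs{\psi_{\beta,t}}$ in $\dd_3$.
\item[(ii)] If $t'\geq t$, then $\abs{\psi_{\beta,t}/\psi_{\beta,t'}}\geq2^{c(t'-t)}-2$ in $\dd_3$.
\item[(iii)] $\big|\log\abs{\psi_{\beta,t}}\big|\lesssim1+t$ in $\dd_3$, and $|\psi_{\beta,t}'/\psi_{\beta,t}|\lesssim1+t$ in $\overline\dd_2$.
\item[(iv)] Assume that $\abs{\alpha-\beta}\leq2^{-t}$ and $2^{-h-2}\leq\abs{\alpha'-\alpha}\leq2^{1-h}$, with $0\leq h\leq t$. Then $u=(\varphi_{\alpha'}-\varphi_\alpha)/\psi_{\beta,t}$ satisfies $\big|\log\abs u\big|+\abs{u'/u}\lesssim1+t-h$ in $\overline\dd_2$.
\end{itemize}
\end{lem}

\begin{proof}
For distinct $\alpha,\beta,\beta'$, the quotient $(\varphi_\alpha-\varphi_\beta)/(\varphi_{\beta'}-\varphi_\beta)$ omits $0$ and $1$. So \eqref{eq_schottky} gives (i) and (ii).

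Now let $\alpha\neq\alpha'$ and $\beta\neq\beta'$. Assume that these four points form a set of diameter at most $\lambda\min(\abs{\alpha-\alpha'},\abs{\beta-\beta'})$, with $\lambda\geq2$. By \eqref{eq_schottky}, in $\dd_3$,
$$\abs{\varphi_{\alpha'}-\varphi_\alpha}\leq\abs{\varphi_{\alpha'}-\varphi_\beta}+\abs{\varphi_\alpha-\varphi_\beta}\leq\lambda^{C}\abs{\varphi_{\beta'}-\varphi_\beta},$$
and the same holds with the two pairs exchanged. So the harmonic function $\log\abs{\varphi_{\alpha'}-\varphi_\alpha}-\log\abs{\varphi_{\beta'}-\varphi_\beta}$ is $O(\log\lambda)$ in $\dd_3$, and its gradient is $O(\log\lambda)$ in $\overline\dd_2$. Taking $\lambda=2^{t-h+4}$ gives (iv). For (iii), compare $\psi_{\beta,t}$ with $\psi_{\beta,0}$ in the same way, and note that $\log\abs{\psi_{\beta,0}}$ is bounded on $K\times\overline\dd_3$ by continuity.
\end{proof}

\subsection*{Good points}
For each $s$, choose an $s$-cover $(U_{s,j})$ and stacks $S_{s,j}\leq T$ realizing $\delta_{\pi,X}(s)$ up to $s^2$. Let $E_s$ be the set of $p\in X$ such that
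$$p\in G(\supp S_{s',j})\quad\text{whenever }s'\leq s\text{ and }\pi(p)\in U_{s',j}.$$
These sets increase as $s$ decreases. Summing \eqref{eq_out} over $j$ and over the dyadic $s'\leq s$ gives
\begin{equation}\label{eq_tail}
\sigma(X\setminus E_s)=o(s).
\end{equation}
We use them through the following property.
\begin{itemize}
\item[$(*)$] Through each point $p$ of $E_s\cap\pi^{-1}(z)$ passes a graph over $D(z,s)$, contained in $\om$ and tangent to $\tau(p)$ at $p$. The graphs through distinct points are disjoint.
\end{itemize}
Indeed, all these graphs can be taken in a single stack $S_{s,j}$.

For $z\in\overline\dd_2$, put $B_s(z)=\set{\alpha\in K_0:(z,\varphi_\alpha(z))\notin E_s\cap G}$. Let $B_s^*(z)$ be the union of $B_s(z)$ and of the set of $\alpha\in K_0$ such that, for some $k\geq0$,
$$\mu\big(B_s(z)\cap\overline D(\alpha,2^{-k})\big)\geq\tfrac12\,\mu\big(\overline D(\alpha,2^{-k})\big).$$
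The weak maximal inequality for Radon measures \cite[Theorem 2.19]{mattila} gives $\mu(B^*_s(z))\lesssim\mu(B_s(z))$. By Proposition \ref{prop_cont} and \eqref{eq_tail}, it follows that
\begin{equation}\label{eq_tail2}
\int_{\dd_2}\mu(B_s^*(z))\,dx\,dy=o(s).
\end{equation}
Finally, let $\rho(p)$ be the largest $s$ such that $p\in E_s$, and let $\rho^*(z,\alpha)$ be the largest $s$ such that $\alpha\notin B^*_s(z)$. Either is set to $0$ if there is no such $s$.

\subsection*{Test functions}
Let $\alpha\in K_0$. We call an integer $t\geq0$ a \emph{branching index} of $\alpha$ if $t=0$ or
$$\mu\big(\overline D(\alpha,2^{1-t})\big)\geq2\,\mu\big(\overline D(\alpha,2^{-2-t})\big).$$
Let $h_\alpha(t)$ be the largest branching index not exceeding $t$, and put
$$a_t(\alpha)=\frac1{1+t-h_\alpha(t)}.$$
Let $N_n(\alpha)$ be the least integer $N$ such that $\sum_{t=0}^Na_t(\alpha)\geq n$. Since $a_t\geq1/(1+t)$, we have $N_n(\alpha)\leq e^n$. The \emph{$n$-pattern} of $\alpha$ consists of $N_n(\alpha)$ and of the branching indices up to $N_n(\alpha)$.

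\begin{lem}\label{lem_count}
There is a constant $C_0$ such that, for every $n\geq1$, the set $K_0$ can be partitioned into at most $C_0^n$ classes with the following property. The points of a class have the same $n$-pattern, and the class has diameter at most $2^{-N}$, where $N$ is their common value of $N_n$.
\end{lem}

\begin{proof}
The branching indices cut $\set{0,\dots,N}$ into blocks, each beginning with a branching index. The lengths $k_1,\dots,k_\ell$ of the blocks determine the pattern. A block of length $k$ contributes $1+\frac12+\dots+\frac1k\geq\max(1,\log(k+1))$ to $\sum_{t\leq N}a_t$, and this sum is less than $n+1$. Hence $\ell\leq n$ and $\prod(k_i+1)\leq e^{n+1}$. The number of patterns is therefore at most
$$e^{3(n+1)}\sum_{\ell\geq1}\Big(\sum_{k\geq1}(k+1)^{-3}\Big)^\ell\leq e^{3(n+1)}.$$

Next we observe that if $t$ is a branching index of neither $\alpha$ nor $\alpha'$, and $\abs{\alpha-\alpha'}\leq2^{-t}$, then $\abs{\alpha-\alpha'}\leq2^{-t-1}$. Otherwise the closed disks $\Delta,\Delta'$ of radius $2^{-2-t}$ about $\alpha,\alpha'$ would be disjoint and contained in $\overline D(\alpha,2^{1-t})$. This gives $\mu(\Delta)+\mu(\Delta')<2\mu(\Delta)$, so $\mu(\Delta')<\mu(\Delta)$. By symmetry the opposite inequality holds too, which is absurd.

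Now start from the set of points with a given pattern, whose diameter is at most $1$, and let $t$ run from $0$ to $N-1$. At step $t$ the pieces have diameter at most $2^{-t}$. If $t$ is a branching index, cut each into nine pieces of diameter at most $2^{-t-1}$. If not, they already have diameter at most $2^{-t-1}$. We end with at most $9^n$ pieces.
\end{proof}

Fix a smooth function $\chi:\cc\to[0,1]$, equal to $1$ for $\abs\zeta\leq2A$ and to $0$ for $\abs\zeta\geq3A$. Pick a point $\beta$ in each class, and define a smooth function on $\dd_3\times\cc$ by
$$\Psi=\sum_{t=0}^{N_n(\beta)}a_t(\beta)\,\chi(\zeta_t),\qquad\text{where }\zeta_t(z,w)=\frac{w-\varphi_\beta(z)}{\psi_{\beta,t}(z)} .$$
Let $\mathcal F_n$ be the family of these functions. We write $\Psi_{n,\alpha}$ for the one attached to the class of $\alpha$.

\begin{lem}\label{lem_test}
There is a constant $C_1>1$ such that, for all $n\geq1$ and $\alpha\in K_0$:
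\begin{itemize}
\item[(a)] $\Psi_{n,\alpha}\geq n$ on $\Gamma_\alpha\cap X$, and $\sup_k\Psi_{k,\alpha}(p)<\infty$ for every $p\in X\setminus\Gamma_\alpha$;
\item[(b)] $\sum_{\Psi\in\mathcal F_n}\int_X\abs{\dt\Psi}^2d\sigma\leq C_1^n$;
\item[(c)] for $p=(z,w)\in X$, and with a constant independent of $n$ and $\alpha$,
$$\abs{\dt\Psi_{n,\alpha}(p)}\lesssim\frac1{\rho(p)}+\frac1{\rho^*(z,\alpha)}.$$
\end{itemize}
\end{lem}

\begin{proof}
Let $\beta$ represent the class of $\alpha$, and write $\psi_t=\psi_{\beta,t}$. For all $t\leq N_n(\alpha)$ we have $\abs{\alpha-\beta}\leq2^{-t}$ and $a_t(\alpha)=a_t(\beta)$.

(a) By Lemma \ref{lem_dist}(i), $\abs{\zeta_t}\leq A$ on $\Gamma_\alpha$, which gives the first assertion. The same lemma shows that $\chi(\zeta_t(p))\neq0$ forces $\abs{w-\varphi_\alpha(z)}\leq4A\abs{\psi_t(z)}$. By Lemma \ref{lem_dist}(ii) and (iii), $\psi_t\to0$ uniformly in $\beta$ and $z$. So for $p\notin\Gamma_\alpha$ the number of nonzero terms is bounded independently of $n$.

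(b) Call $t$ \emph{active} at $p$ if $2A\leq\abs{\zeta_t(p)}\leq3A$. Only the active indices contribute to $\dt\Psi(p)$, and by Lemma \ref{lem_dist}(ii) their number is bounded. Where $t$ is active,
$$\abs{\dt\zeta_t}^2\sigma\leq T\wedge\tfrac i2d\zeta_t\wedge d\bar\zeta_t\lesssim T\wedge dd^c\log(1+\abs{\zeta_t}^2).$$
By Lemma \ref{lem_dist}(iii), the plurisubharmonic function $\log(1+\abs{\zeta_t}^2)$ is $O(1+t)$ on $\dd_3^2$. The Chern--Levine--Nirenberg inequality then gives
$$\int_X\abs{\dt\Psi}^2d\sigma\lesssim\sum_{t\leq e^n}(1+t)\lesssim e^{2n},$$
and we conclude by Lemma \ref{lem_count}.

(c) We may assume that $s=\min(\rho(p),\rho^*(z,\alpha))$ is positive. Let $t$ be active at $p$, and put $h=h_\alpha(t)$. Since $a_t=1/(1+t-h)$, it is enough to prove that $\abs{\dt\zeta_t(p)}\lesssim(1+t-h)/s$. Write
$$\zeta_t=\frac{\varphi_\alpha-\varphi_\beta}{\psi_t}+\frac{w-\varphi_\alpha}{\psi_t}.$$
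The first term is a function of $z$ bounded by $A$ in $\dd_3$, so its derivative is bounded in $\overline\dd_2$. The second has modulus between $A$ and $4A$ at $p$. We must therefore estimate its logarithmic derivative along $\tau$.

Let $g_p$ and $g_\alpha$ define the graphs given by $(*)$ through $p$ and through $(z,\varphi_\alpha(z))$. The latter point is in $G$, so $g_\alpha$ and $\varphi_\alpha$ have the same $1$-jet at $z$. The function $g=g_p-g_\alpha$ does not vanish in $D(z,s)$, and what we need is
\begin{equation}\label{eq_need}
\abs{\frac{g'(z)}{g(z)}-\frac{\psi_t'(z)}{\psi_t(z)}}\lesssim\frac{1+t-h}s .
\end{equation}
If $h=0$, this follows from \eqref{eq_harnack} and Lemma \ref{lem_dist}(iii), because $\om$ is bounded and $\abs{g(z)}\geq A\abs{\psi_t(z)}$.

Suppose that $h\geq1$. As $h$ is a branching index, the annulus $2^{-h-2}<\abs{\alpha'-\alpha}\leq2^{1-h}$ carries at least half of the mass of $\overline D(\alpha,2^{1-h})$. As $\alpha\notin B_s^*(z)$, the set $B_s(z)$ carries less than half. So the annulus contains a point $\alpha'\in K_0\setminus B_s(z)$. Let $g_{\alpha'}$ be the corresponding function given by $(*)$, and put
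$$q=\frac{g}{g_{\alpha'}-g_\alpha},\qquad u=\frac{\varphi_{\alpha'}-\varphi_\alpha}{\psi_t}.$$
By $(*)$, either $q\equiv1$ or $q$ omits $0$ and $1$ in $D(z,s)$. The functions $g/\psi_t$ and $qu$ have the same $1$-jet at $z$. In particular $A\leq\abs{q(z)u(z)}\leq4A$, so $\big|\log\abs{q(z)}\big|\lesssim1+t-h$ by Lemma \ref{lem_dist}(iv). The left hand side of \eqref{eq_need} equals $\abs{q'/q+u'/u}$ at $z$, and we conclude by \eqref{eq_landau} and Lemma \ref{lem_dist}(iv).
\end{proof}

\subsection*{Integral curves}
We use the following form of Smirnov's theorem \cite{smirnov} (see also \cite{ps}). Let $V$ be a compactly supported vector measure in $\mathbb R^4$ whose divergence is a measure. Assume that $V$ is \emph{acyclic}: no nonzero $gV$ with $0\leq g\leq1$ is divergence free. Then there is a positive measure $\eta$ on the oriented simple rectifiable arcs such that
$$V=\int V_\gamma\,d\eta,\qquad\abs V=\int\abs{V_\gamma}d\eta,\qquad\abs{\dive V}=\int\abs{\dive V_\gamma}d\eta,$$
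where $V_\gamma$ is the unit tangent vector of $\gamma$ times arc length.

\begin{proof}[Proof of Theorem \ref{thm_dom}]
View $(1,b)\in\cc^2$ as a real vector. The derivative of a real function $\xi$ along it is $2\operatorname{Re}\dt\xi$. Since $fT$ is closed, \eqref{eq_closed} shows that $(1,b)f\sigma$ is divergence free. Let $0\leq\theta\leq1$ be a test function in $\dd_2^2$ equal to $1$ on $\dd_1^2$, and put $V=(1,b)\,\theta f\sigma$. Then $\dive V$ is a measure vanishing on $\dd_1^2$. Testing against the function $x$ shows that $V$ is acyclic.

There is no cancellation in Smirnov's decomposition, so almost every arc is positively tangent to $(1,b)$ almost everywhere. It can thus be written as $\gamma(x)=(x+iy,w(x))$, where $y$ is constant and $w$ is absolutely continuous with $w'=b\circ\gamma$. The arcs lie in $X$, their endpoints lie outside $\dd_1^2$, and
\begin{equation}\label{eq_super}
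\theta f\sigma=\int\gamma_*(dx)\,d\eta(\gamma).
\end{equation}

Choose $C_1<M<\Lambda$, with $\Lambda$ a power of $2$, and let $s_n=\Lambda^{-n}$. Define
$$k_n=\frac{\one_{\set{\rho\geq s_n}}}{n\rho}+M^n\one_{\set{\rho<s_n}}+M^{-n}\sum_{\Psi\in\mathcal F_n}\abs{\dt\Psi}^2,\qquad
k_n^*=\frac{\one_{\set{\rho^*\geq s_n}}}{n\rho^*}+M^n\one_{\set{\rho^*<s_n}} .$$
We claim that $\int_Xk_n\,d\sigma\to0$. By \eqref{eq_tail}, the set $\set{\rho=s}$ contributes $o(1)$ to $\int d\sigma/\rho$ as $s\to0$. There are $O(n)$ dyadic scales $s\geq s_n$, so the first term has integral $o(1)$. The second has integral $O((M/\Lambda)^n)$. The third has integral at most $(C_1/M)^n$, by Lemma \ref{lem_test}(b). In the same way, \eqref{eq_tail2} gives $\int k_n^*\,dx\,dy\,d\mu\to0$.

By \eqref{eq_super} and Fubini's theorem, there is a subsequence along which
\begin{equation}\label{eq_typical}
\int k_n(\gamma(x))\,dx\to0\qquad\text{and}\qquad\int_{\abs{x+iy}\leq2}k_n^*(x+iy,\alpha)\,dx\to0
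\end{equation}
for $\eta$-almost every $\gamma$ and for $dy\,d\mu$-almost every $(y,\alpha)$. Call $(y,\alpha)$ \emph{typical} if $\alpha\in K_0$, the second limit holds, and $(x+iy,\varphi_\alpha(x+iy))\in G$ for almost every $x$ with $\abs{x+iy}\leq2$. By Proposition \ref{prop_cont}, the points of $G\cap X$ corresponding to non typical pairs form a $\sigma$-null set. Hence almost every arc that spends positive time in $G$ meets a leaf $\Gamma_\alpha$ with $(y,\alpha)$ typical, where $y$ is the constant value of $\operatorname{Im}z$ on the arc.

Fix such an arc, satisfying \eqref{eq_typical}. We show that it is contained in $\Gamma_\alpha$. At the points of $\gamma$ where $\rho$ and $\rho^*(\cdot,\alpha)$ are both at least $s_n$, we use Lemma \ref{lem_test}(c). At the others we use $\abs{\dt\Psi}\leq M^n+M^{-n}\abs{\dt\Psi}^2$. In both cases,
$$\abs{\dt\Psi_{n,\alpha}(\gamma(x))}\lesssim n\,\big(k_n(\gamma(x))+k_n^*(x+iy,\alpha)\big).$$
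So the total variation of $\Psi_{n,\alpha}\circ\gamma$ is $o(n)$ along the subsequence. If $\gamma$ had a point outside $\Gamma_\alpha$, this variation would be at least $n-O(1)$, by Lemma \ref{lem_test}(a). Hence $\gamma\subset\Gamma_\alpha$, and since $(y,\alpha)$ is typical, $\gamma$ spends almost all its time in $G$.

Thus almost every arc either spends no time in $G$, or lies in one leaf and spends almost all its time in $G$. If an arc of the second kind enters $\dd_1^2$, it covers a whole horizontal chord of $\dd_1$, because its endpoints are outside $\dd_1^2$. By \eqref{eq_super}, the measure $\one_Gf\sigma=f\,dx\,dy\,d\mu$ on $\dd_1\times K$ is therefore an integral of Lebesgue measures on whole horizontal chords. So for $\mu$-almost every $\alpha$ we have $\partial_xf(\cdot,\alpha)=0$ in $\dd_1$, in the sense of distributions. The same argument with $(i,ib)$ in place of $(1,b)$ gives $\partial_yf(\cdot,\alpha)=0$.
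\end{proof}

\section{Non self intersection and optimality}\label{sec_isect}

\begin{proof}[Proof of Theorem \ref{thm_main}(2)]
Suppose that two subordinate disks are not compatible. Then there are uniformly laminar currents $R_1,R_2\leq T$ whose supports contain plaques with an isolated intersection point. The transverse measures $\mu_1,\mu_2$ have no atoms, so no plaque of $\supp R_1$ is isolated. By Hurwitz's theorem and Lemma \ref{lem_tang}, we may move the first plaque so that the intersection is transverse. One of the three projections, say $\pi$, is then a local coordinate on both plaques.

We get two compact families $K_1,K_2$ of graphs over a disk $U$, with $\mu_i(K_i)>0$, such that every graph of $K_1$ crosses every graph of $K_2$ over a fixed compact subset $U'$ of $U$. Let $X\subset\om$ be a compact set containing these graphs over a neighborhood of $U'$.

Let $\e(r)$ be the supremum of the measure of the set of graphs of one family that meet a given graph of the other, over a given disk of radius $4r$ intersecting $U'$. Then $\e(r)\to0$. Otherwise, by compactness, a set of graphs of positive measure would pass through one point.

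Take an $r$-cover with $r$ small, and stacks $S_j\leq T$. For $U_j$ meeting $U'$, let $B_{i,j}$ be the set of graphs of $K_i$ whose restriction to $U_j$ is not a graph of $\supp S_j$. By Lemma \ref{lem_tang}, almost all of them meet $G(\supp S_j)$ in zero area. Hence \eqref{eq_out} gives
$$r^2\mu_i(B_{i,j})\lesssim\sigma_{T-S_j}\big(X\cap\pi^{-1}(U_j)\big).$$
If two graphs cross over $U_j$, at least one of them is not in $\supp S_j$. Counting pairs, we obtain
$$\mu_1(K_1)\,\mu_2(K_2)\leq\e(r)\sum_j\big(\mu_1(B_{1,j})+\mu_2(B_{2,j})\big).$$
Therefore $\delta_{\pi,X}(r)/r^2\gtrsim1/\e(r)\to\infty$, a contradiction.
\end{proof}

Two familiar constructions show that the rates are optimal. In both, $\om$ is the unit ball.

\begin{exam}
Let $T=dd^c\max(\operatorname{Re}z,\operatorname{Re}w,0)$. This is Demailly's example \cite{demailly} in logarithmic coordinates. Up to a constant, $T$ is the integral over $t\in\mathbb R$ of the three half lines
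$$\set{w=it,\ \operatorname{Re}z<0},\qquad\set{z=it,\ \operatorname{Re}w<0},\qquad\set{z-w=it,\ \operatorname{Re}z>0}.$$
It is closed, diffuse and laminar, and it is uniformly laminar outside $\Sigma=(i\mathbb R)^2$.

Fix any projection $\pi$. Half lines contained in fibers of $\pi$ have no horizontal mass. The others are affine graphs, and we form stacks with the pieces that stay at distance at least $r$ from $\Sigma$. On a compact set, what is left lies within distance $O(r)$ of $\Sigma$, so $\delta_\pi(r)=O(r)$. However, the restriction of $T$ to the lamination by the lines $\set{w=it}$ is the first family of half lines, which is not closed.

The sum $\widetilde T$ of the three families of \emph{whole} lines is also laminar, with residual mass $O(r)$. Its restriction to any lamination is uniformly laminar, but it dominates $T$. So analytic continuation does not in general pass from a current to the closed currents it dominates.
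\end{exam}

\begin{exam}
Let $\omega(r)\to\infty$ as $r\to0$. Choose $r_k\downarrow0$ so fast that $r_k\leq4^{-k}$ and $\omega(r)\geq4^{k+1}$ for $r\leq r_k$. Let $K\subset\dd_{1/2}$ be a Cantor set covered, for each $k$, by $2^k$ disks of radius $r_k$. For small $r$, it is covered by at most $\omega(r)^{1/2}$ disks of radius $r$. Let $\mu$ be a measure without atoms, with support $K$. As in \cite[Exemple 2.2]{isect}, put
$$T=\int\big([z=a]+[w=a]\big)\,d\mu(a).$$
This current is closed and diffuse. It is laminar, since it is uniformly laminar outside $K\times K$ and gives no mass to this set. For any $\pi$, the residual mass is bounded as above by a constant times the mass of an $O(r)$-neighborhood of $K\times K$. Each ball of radius $r$ has mass $O(r^2)$, so $\delta_\pi(r)=O(r^2\omega(r))$. Yet the horizontal and vertical lines are subordinate to $T$, and they cross.
\end{exam}

\section{Measured laminations}\label{sec_meas}

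We can now describe all the closed currents dominated by $T$, whether or not its disks cross.

\begin{prop}\label{prop_char}
Let $T$ be as in Theorem \ref{thm_main}(1), and let $0\leq f\leq1$ be a Borel function. Then $fT$ is closed if and only if, for every uniformly laminar $S\leq T$ in an open subset of $\om$, the function $f$ is almost everywhere constant on almost every plaque of $S$.
\end{prop}

\begin{proof}
Assume that $fT$ is closed, and let $\el=\supp S$. Then $S\leq T|_\el$, so the transverse measure of $S$ is dominated by that of $T|_\el$, and Theorem \ref{thm_dom} applies.

For the converse we argue as in \cite[Theorem 5.7]{structure}. Let $\pi$ be one of the two projections, and let $\xi$ be a test function with support $X$. For stacks $S_j\leq T$ over an $r$-cover, the currents $fS_j$ are closed by assumption. With nearly optimal stacks, the Cauchy--Schwarz inequality gives
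$$\abs{\int f\,\dt\xi\,d\sigma}=\Big|\sum_j\int f\,\dt(\theta_j\xi)\,d\sigma_{T-S_j}\Big|\lesssim\frac{\delta_{\pi,X}(r)}r+\delta_{\pi,X}(r)^{1/2}\Big(\int_X\abs b^2d\sigma\Big)^{1/2}+o(1).$$
This tends to $0$. By \eqref{eq_closed}, $fT$ vanishes on $d(\xi\,d\bar\pi)$, and by conjugation on $d(\xi\,d\pi)$. For the two projections, the forms $d\pi$ and $d\bar\pi$ span all $1$-forms. Hence $fT$ is closed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_conj}]
By Proposition \ref{prop_sa}, both items of Theorem \ref{thm_main} apply locally to $T$. By \cite[\S5]{structure}, the disks subordinate to $T$ then form a weak lamination, that is, a union of compatible flow boxes. We may take countably many of them. They carry $T$, and the currents $T|_\el$ in the flow boxes $\el$ define the invariant transverse measure $\mu$.

Let $T'=fT\leq T$ be closed and positive. By Proposition \ref{prop_char}, in each flow box $f$ has a constant value $\bar f$ almost everywhere on $\mu$-almost every plaque. Overlapping plaques share an open set, so they have the same value. Thus $\mu'=\bar f\mu$ is holonomy invariant, and its foliation cycle is $fT$.

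Conversely, an invariant measure $\mu'\leq\mu$ has a density that is constant along the leaves. Its foliation cycle is then closed, by Proposition \ref{prop_char} again. Finally, $T$ is extremal if and only if all these densities are constant, which is the ergodicity of $\mu$.
\end{proof}

\section{Curves whose genus is bounded by their area}\label{sec_genus}

In this section we prove Theorem \ref{thm_genus}. For a smooth complex curve $C\subset\cc^2$, let $\kappa\geq0$ be the opposite of its Gaussian curvature, and $II$ its second fundamental form, so that $\abs{II}^2=2\kappa$. The measure $\kappa\,dA$ is a constant times the pull back of the spherical area by the Gauss map $C\to\mathbb P^1$. The genus of $C$ is the sum of the genera of its components.

The first lemma is a case of Ilmanen's local Gauss--Bonnet estimate \cite{ilmanen}. We give the proof for completeness.

\begin{lem}\label{lem_gb}
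Let $C$ be a smooth closed curve in the unit ball, and let $R<1$. Then
$$\int_{C\cap B(0,R)}\kappa\,dA\leq c(R)\big(\area(C)+\genus(C)\big).$$
\end{lem}

\begin{proof}
Let $v(p)=\abs p^2$ on $C$, and $C_t=\set{v\leq t}$. Let $t<1$ be a regular value and let $k$ be the curvature of $\partial C_t$ as a curve in $\mathbb R^4$. By Fenchel's theorem, each component of $\partial C_t$ has total curvature at least $2\pi$. So the Gauss--Bonnet formula gives
$$\int_{C_t}\kappa\leq2\int_{\partial C_t}\abs k+4\pi\genus(C).$$
The normal part of $k$ is at most $\abs{II}$, and its geodesic part is at most $\abs{\operatorname{Hess}_Cv}/\abs{\nabla v}$. Hence $\abs k\lesssim(1+\abs{II})/\abs{\nabla v}$.

Fix $R^2<t_0<1$. Multiply by $t_0-t$, integrate over $0<t<t_0$, and use the coarea formula:
$$\int_{C_{t_0}}(t_0-v)^2\abs{II}^2\lesssim\int_{C_{t_0}}(t_0-v)(1+\abs{II})+\genus(C).$$
The left hand side is finite, and by the Cauchy--Schwarz inequality it absorbs the term in $\abs{II}$ on the right.
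\end{proof}

The second lemma combines the curvature estimate of Choi and Schoen \cite{cs} with an area bound going back to Fiala \cite{fiala}.

\begin{lem}\label{lem_size}
There is an absolute constant $M$ with the following property. Let $C$ be a smooth closed curve in an open set $W\subset\cc^2$, and let $Y$ be a set whose $Mr$-neighborhood lies in $W$. Then the points of $C\cap Y$ at which $C$ does not have size $r$ have area at most $Mr^2\int_C\kappa\,dA$.
\end{lem}

\begin{proof}
Let $\nu=\kappa\,dA$, and let $s$ be a large fixed multiple of $r$. In this proof, balls and distances are intrinsic to $C$.

We first show that for some absolute $\e_0>0$, the curve has size $r$ at every $p\in C\cap Y$ such that $\nu(B(p,s))\leq\e_0$. Maximize $(s-d(p,\cdot))^2\kappa$ over $B(p,s)$. Suppose that the maximum exceeds $1/4$ and is reached at $p_0$, and put $\lambda^2=\kappa(p_0)$. Then $B(p_0,1/(4\lambda))\subset B(p,s)$, and $\kappa\leq4\lambda^2$ on this ball. After dilation by $\lambda$, the ball contains a holomorphic graph of bounded slope over a disk of fixed radius, with $\kappa=1$ at the center. By the Cauchy estimates its total curvature is bounded below, which is a contradiction if $\e_0$ is small. So $\kappa\leq s^{-2}$ on $B(p,s/2)$, and $C$ has size $r$ at $p$.

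Let $F$ be a maximal $2s$-separated subset of the set of remaining points. The balls $B(p,s)$, $p\in F$, are disjoint, so $\#F\leq\nu(C)/\e_0$. It suffices to bound the area of the $2s$-neighborhood of $F$. Up to a null set, this neighborhood is the disjoint union of the geodesic segments that start on $F$ and realize the distance to $F$. Along such a segment, of length $\ell\leq2s$, the Jacobian $J$ of polar coordinates satisfies $J''=\kappa J$, $J(0)=0$ and $J'(0)=1$. Hence $J(t)\leq t\,(1+\int_0^\ell\kappa J)$ for $t\leq\ell$. Integrating over all the segments, we find that the area is at most $2s^2(2\pi\,\#F+\nu(C))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_genus}]
The first assertion follows at once from Lemmas \ref{lem_gb} and \ref{lem_size}. For the second, we apply Lemma \ref{lem_size} at a fixed scale, after stretching the base of the projection.

Fix $R<1$. Let $\nu_n$ be the image under the Gauss map of $d_n^{-1}\kappa\,dA$ on $C_n\cap B(0,R)$. By Lemma \ref{lem_gb}, we may pass to a subsequence along which $\nu_n$ converges to a finite measure $\nu$ on $\mathbb P^1$. The Hardy--Littlewood maximal function of $\nu$ is finite almost everywhere. Let $\pi$ be a projection such that its value $H$ at $\ker\pi$ is finite, and choose unitary coordinates with $z=\pi$.

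For $\lambda\geq1$, put $\Phi(z,w)=(\lambda z,w)$. In the coordinate $u=dz/dw$ on $\mathbb P^1$, the map $\Phi$ acts by $u\mapsto\lambda u$. Its spherical Jacobian is
$$J_\lambda(u)=\frac{\lambda^2(1+\abs u^2)^2}{(1+\lambda^2\abs u^2)^2}.$$
This function is continuous on $\mathbb P^1$, nonincreasing in $\abs u$, and of mean $1$. Therefore $\int J_\lambda\,d\nu\leq H$. The total curvature of $C_n'=\Phi(C_n\cap B(0,R))$ is $d_n\int J_\lambda\,d\nu_n$, so it is at most $(H+1)d_n$ for $n\geq n(\lambda)$.

Let $X\subset B(0,R)$ be compact, and fix $r_0$ so small that the $Mr_0$-neighborhood of $X$ lies in $B(0,R)$. Since $\Phi^{-1}$ does not increase distances, Lemma \ref{lem_size} applies to $C_n'$ and $\Phi(X)$. It shows that $C_n'$ has size $r_0$ at all points of $\Phi(X)$ outside a set of area $O(d_n)$. The points where $C'_n$ has slope greater than $1$ have horizontal area at most their vertical area. The latter is unchanged by $\Phi$, so it is $O(d_n)$ too. Both bounds are uniform in $\lambda$.

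Through each remaining point of $C_n'\cap\Phi(X)$ passes a graph over a horizontal disk of radius $cr_0$, which stays within distance $r_0$ of the point. Here $c$ is an absolute constant. Now take $\lambda=cr_0/(8r)$ and apply $\Phi^{-1}$. These graphs become graphs over disks of radius $8r$, contained in a fixed compact subset of the ball. The excluded points have horizontal area $O(\lambda^{-2}d_n)=O(r^2d_n)$.

To conclude, let $R$ run through a sequence tending to $1$, and extract a diagonal subsequence. For almost every $\pi$, all the corresponding values of $H$ are finite, and Lemma \ref{lem_limit} gives $\delta_\pi(r)=O(r^2)$.
\end{proof}

\end{document}
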